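\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}
\newtheorem{assumption}[definition]{Assumption}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\newcommand{\SL}{\mathfrak{sl}_2}
\newcommand{\uq}{U_q(\mathfrak{sl}_2)}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf WEAKLY BIDIAGONAL PAIRS, STRINGS, AND BANDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Funk-Neubauer classified the bidiagonal pairs over an algebraically closed field of characteristic zero. His definition requires certain powers of the commutator to be bijections between eigenspaces. We remove this requirement and both hypotheses on the field. We also allow the eigenspaces to be arranged in cycles and to be infinite in number. We call the resulting objects weakly bidiagonal pairs. We show that each such pair with finite-dimensional eigenspaces is, in a unique way up to isomorphism, a direct sum of explicit indecomposable pairs called strings and bands. This result contains the classification of bidiagonal pairs, and it extends the Terwilliger--\v{Z}itnik classification of circular bidiagonal pairs to arbitrary multiplicities. We use it to answer two questions of Funk-Neubauer. Finally we show that the classification problem can become wild when one branch is added to each bidiagonal pattern.

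\medskip
\noindent
{\bf AMS classification code:} Primary: 15A21; Secondary: 15A24, 16G20, 16G60, 17B37.
\end{abstract}

\section{Introduction}

Consider two diagonalizable linear transformations $A, A^*$. Suppose that the eigenspaces of each can be ordered so that the other becomes block lower bidiagonal. Funk-Neubauer \cite{FN13} calls $A,A^*$ a bidiagonal pair when, in addition, suitable powers of $AA^*-A^*A$ map each eigenspace in the first half of an ordering bijectively onto its mirror image. He classifies these pairs over an algebraically closed field of characteristic zero \cite[Theorem 5.1]{FN13}. The purpose of this paper is to carry out the classification without the bijectivity condition, over every field, and with cyclic as well as linear orderings (see Definition \ref{def:weak} and Theorem \ref{thm:class}). The proofs use linear algebra only.

Bidiagonal pairs come from the theory of tridiagonal pairs \cite{ITT} and the equitable presentation of $\uq$ \cite{ITW}. In \cite{FN13} they are constructed from finite-dimensional modules for $\SL$ and $\uq$. The theory was later extended to bidiagonal triples \cite{FN17} and triads \cite{FN21}; these papers keep the bijectivity condition and the hypotheses on the field. That condition is used from the outset in \cite{FN13}, to show that $A$ and $A^*$ have equally many eigenspaces, determine the same flag, and satisfy a quadratic relation. Without it all three statements can fail.

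Cyclic orderings were studied by Terwilliger and \v{Z}itnik \cite{TZ}. They classified the circular bidiagonal pairs over any field and found two families, one attached to roots of unity and one to positive characteristic. The more general circular Hessenberg pairs were classified through the work of Lee \cite{Lee} and of Nomura and Terwilliger \cite{NT1}; see also \cite{NT2}. In all of these papers every eigenspace has dimension one.

We now place these results within ours. We find two kinds of indecomposable pairs: strings, on which the commutator is locally nilpotent, and bands, on which it is invertible. The pairs of \cite{FN13} are the direct sums of finite aperiodic strings centered on a common eigenvalue sequence and dual eigenvalue sequence. A band depends on a polynomial, and the pairs of \cite{TZ} of dimension at least two are the bands whose polynomial is linear. Once multiplicities are allowed, cycles also carry bands of higher degree, and strings that wind around the cycle any number of times. The entries of these periodic strings are the coefficients of an algebraic power series.

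In \cite[Section 14]{FN13} it is asked what can be said about diagonalizable pairs that satisfy the quadratic relation, and what happens when bijectivity is replaced by irreducibility. Theorem \ref{thm:relation} and Corollary \ref{cor:irred} answer these questions. For related work on irreducible, not necessarily diagonalizable, solutions of the quantum Weyl relation, see \cite{HW}. Theorem \ref{thm:sharp} shows that the restriction to paths and cycles cannot simply be omitted.

We borrow several ideas. Bounding the degree of an interpolating polynomial, as in Lemma \ref{lem:dich} and Section \ref{sec:structure}, is adapted from \cite[Section 8]{FN13}. The words string and band come from the theory of string algebras \cite{BR}. Lemma \ref{lem:jordan} is a known graded form of the Jordan decomposition (compare \cite{CB,Webb}), and we include its proof. Section \ref{sec:sharp} uses a standard family of quadruples of subspaces \cite{GP}.

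\section{Weakly bidiagonal pairs}

In this section we define the objects to be classified and compare them with those of \cite{FN13,TZ}.

Throughout, $\K$ denotes an arbitrary field. Vector spaces are over $\K$ and may have infinite dimension. By a {\it pair} on a vector space $V$ we mean an ordered pair $A,A^*$ of diagonalizable linear transformations of $V$. The star does not denote an adjoint. We always write
\[
C := AA^*-A^*A .
\]
For $\theta\in\K$ put $V(\theta):=\ker(A-\theta I)$, and let $E_\theta$ denote the projection onto $V(\theta)$ along the other eigenspaces of $A$. Define $V^*(\theta)$ and $E^*_\theta$ in the same way from $A^*$.

A {\it homomorphism} of pairs is a linear map that intertwines the first members and intertwines the second members. A subspace is {\it invariant} when it is stable under both $A$ and $A^*$. It is then stable under all $E_\theta,E^*_\theta$, and $A,A^*$ restrict to a pair on it. Isomorphism, direct sum, indecomposable, and irreducible have their usual meanings.

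Our {\it graphs} are directed and have no loops or repeated arrows; two opposite arrows are permitted. Unless stated otherwise, their vertices are elements of $\K$. A graph is {\it unbranched} when each vertex has at most one incoming and at most one outgoing arrow. The vertices of a connected unbranched graph can be listed as $\{\theta_i\}_{i\in\Lambda}$ so that the arrows are $\theta_i\to\theta_{i+1}$. Here either $\Lambda$ is an interval of $\Z$, possibly infinite, and the graph is a {\it path}; or $\Lambda=\Z/n\Z$ with $n\ge2$, and the graph is a {\it cycle of length $n$}.

\begin{definition}\label{def:weak}\rm
Let $A,A^*$ denote a pair. Let $\Gamma$ denote the graph whose vertices are the eigenvalues of $A$, with an arrow $\theta\to\theta'$ whenever $\theta\ne\theta'$ and $E_{\theta'}A^*E_\theta\ne0$. Define $\Gamma^*$ by interchanging $A$ and $A^*$. We call the pair {\it weakly bidiagonal} whenever $\Gamma$ and $\Gamma^*$ are unbranched. Given graphs $G,G^*$, the pair has {\it type} $(G,G^*)$ whenever $\Gamma$ is a subgraph of $G$ and $\Gamma^*$ is a subgraph of $G^*$.
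\end{definition}

Both graphs can be read from $C$, because
\begin{equation}\label{eq:C}
E_{\theta'}CE_\theta=(\theta'-\theta)E_{\theta'}A^*E_\theta,\qquad
E^*_{\theta'}CE^*_\theta=(\theta-\theta')E^*_{\theta'}AE^*_\theta .
\end{equation}

\begin{note}\label{note:sum}\rm
The type of a pair is inherited by invariant subspaces. Conversely, suppose $V$ is a sum, not necessarily direct, of subspaces on each of which two given transformations restrict to a pair of type $(G,G^*)$. Then they form a pair of type $(G,G^*)$ on $V$, since each eigenspace in $V$ is the sum of the corresponding eigenspaces in these subspaces. The graphs of a direct sum are the unions of the graphs of the summands.
\end{note}

\begin{definition}\label{def:bd}\rm
\cite[Definition 2.2]{FN13} Let $V$ have finite positive dimension. Linear transformations $A,A^*$ of $V$ form a {\it bidiagonal pair} when the following hold.
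\begin{enumerate}
\item[(B1)] $A$ and $A^*$ are diagonalizable.
\item[(B2)] Their eigenspaces have orderings $\{V_i\}_{i=0}^d$ and $\{V^*_j\}_{j=0}^\delta$ such that $A^*V_i\subseteq V_i+V_{i+1}$ and $AV^*_j\subseteq V^*_j+V^*_{j+1}$ for all $i,j$, where $V_{d+1}=V^*_{\delta+1}=0$.
\item[(B3)] The maps $C^{d-2i}:V_i\to V_{d-i}$ $(0\le i\le d/2)$ and $C^{\delta-2j}:V^*_j\to V^*_{\delta-j}$ $(0\le j\le\delta/2)$ are bijective.
\end{enumerate}
\end{definition}

In finite dimension, (B1) and (B2) say exactly that $A,A^*$ is weakly bidiagonal and that neither $\Gamma$ nor $\Gamma^*$ contains a cycle. By \cite[Definition 2.1, Lemma 4.1]{TZ}, a {\it circular bidiagonal pair} of dimension at least two is the same thing as a pair whose eigenspaces all have dimension one and whose graphs $\Gamma,\Gamma^*$ are cycles.

\section{Strings and bands}

In this section we construct the pairs that appear in the classification. For a polynomial $\tau\in\K[\lambda]$ of degree one and $i\in\Z$, we write $\tau^i$ for its $i$th power under composition.

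\begin{definition}\label{def:adm}\rm
Let $J$ denote a nonempty interval of $\Z$. A sequence $\{(\theta_i,\theta^*_i)\}_{i\in J}$ in $\K^2$ is {\it admissible} whenever $\theta_i\ne\theta_{i+1}$ and $\theta^*_i\ne\theta^*_{i+1}$ for $i,i+1\in J$, and there is a nonzero $b\in\K$ such that
\begin{equation}\label{eq:ratio}
\frac{\theta_{i+1}-\theta_i}{\theta_i-\theta_{i-1}}=b=\frac{\theta^*_i-\theta^*_{i-1}}{\theta^*_{i+1}-\theta^*_i}\qquad(i-1,\,i+1\in J).
\end{equation}
\end{definition}

Equation (\ref{eq:ratio}) is the recurrence of \cite[Theorem 5.1(ii)]{FN13}. It is equivalent to the existence of polynomials $\sigma,\tau$ of degree one, with leading coefficients $b,b^{-1}$, such that
\[
\sigma(\theta_i)=\theta_{i+1},\qquad \tau(\theta^*_i)=\theta^*_{i+1}\qquad(i,\,i+1\in J).
\]

\begin{lemma}\label{lem:adm}
An admissible sequence satisfies exactly one of the following.
\begin{enumerate}
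\item[\rm(i)] The $\theta_i$ are mutually distinct, and so are the $\theta^*_i$.
\item[\rm(ii)] There is an integer $n$ with $2\le n<|J|$ such that each of $\theta_i=\theta_j$ and $\theta^*_i=\theta^*_j$ is equivalent to $i\equiv j\pmod n$.
\end{enumerate}
In case {\rm(ii)}, $\sigma^n$ and $\tau^n$ are the identity, and either $b$ is a primitive $n$th root of unity, or $b=1$ and $n$ is the characteristic of $\K$.
\end{lemma}

\begin{pf}
Put $s_k:=1+b+\cdots+b^{k-1}$ for $k\ge1$. When $i,i+k\in J$ we have
\[
\theta_{i+k}-\theta_i=s_k(\theta_{i+1}-\theta_i),\qquad
\theta^*_{i+k}-\theta^*_i=b^{1-k}s_k(\theta^*_{i+1}-\theta^*_i).
\]
If $b\ne1$, then $s_k=0$ means $b^k=1$. If $b=1$, then $s_k=0$ means $k=0$ in $\K$. So (i) holds if $s_k\ne0$ for all $k<|J|$, and otherwise (ii) holds with $n$ minimal such that $s_n=0$. In the latter case each of $\sigma^n,\tau^n$ has two fixed points and is therefore the identity.
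\end{pf}

We call the sequence {\it aperiodic} in case (i) and {\it periodic} in case (ii).

\begin{definition}\label{def:res}\rm
Graphs $G,G^*$ are {\it resonant} whenever both are cycles and there are polynomials $\sigma,\tau$ of degree one, with reciprocal leading coefficients, such that $\sigma$ (resp.~$\tau$) sends each vertex of $G$ (resp.~$G^*$) to its successor.
\end{definition}

A periodic admissible sequence runs around two resonant cycles. Conversely, let $G,G^*$ be resonant. Running around them from any two starting vertices gives a periodic admissible sequence $\{(\theta_i,\theta^*_i)\}_{i\in\Z}$. In particular $G,G^*$ have the same length $n$. Define
\[
p(\lambda):=\prod_{i=0}^{n-1}(\lambda-\theta^*_i).
\]
Since $\theta^*_i$ is a simple root of $p$, the polynomial $-p(\theta^*_i+t)$ has zero constant term and nonzero linear term. Hence it has an inverse under composition in $\K[[t]]$. Adding $\theta^*_i$ to that inverse gives the unique $\varphi_i\in\K[[t]]$ such that
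\begin{equation}\label{eq:phi}
\varphi_i(0)=\theta^*_i,\qquad p(\varphi_i(t))=-t .
\end{equation}
The linear term of $\varphi_i$ is nonzero.

\begin{definition}\label{def:string}\rm
Let $\{(\theta_i,\theta^*_i)\}_{i\in J}$ denote an admissible sequence such that $J$ has a largest element $m$. If the sequence is periodic, assume that $J$ is finite. Take a vector space with basis $\{v_i\}_{i\in J}$, put $v_{m+1}:=0$, and define $Rv_i:=v_{i+1}$. The {\it string} of the sequence consists of the transformations
\[
Av_i:=\theta_iv_i,\qquad
A^*v_i:=\begin{cases}\theta^*_iv_i+v_{i+1}&\text{in the aperiodic case},\\
\varphi_i(R^n)v_i+v_{i+1}&\text{in the periodic case}.\end{cases}
\]
In the periodic case $R$ is nilpotent, so $\varphi_i(R^n)$ is defined. Sequences that differ by a translation of the indices are regarded as giving the same string.
\end{definition}

For example, suppose $\K$ does not have characteristic $2$, and take $\theta_i=\theta^*_i=(-1)^i$. Then $n=2$ and $\varphi_i=(-1)^i\sqrt{1-t}$. For $J=\{0,1,2\}$ the string is
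\[
A=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&1\end{pmatrix},\qquad
A^*=\begin{pmatrix}1&0&0\\1&-1&0\\-1/2&1&1\end{pmatrix}.
\]

For the next definition we choose, once and for all, a starting vertex $\theta_0$ on each cycle $G$.

\begin{definition}\label{def:band}\rm
Let $G,G^*$ denote resonant cycles of length $n$. Let $f\in\K[\lambda]$ denote a positive power of a monic irreducible polynomial that does not divide $p$. Put $M:=\K[\lambda]/(f)$. Take a free $M$-module with basis $v_0,\ldots,v_{n-1}$, and put $v_n:=-p(\lambda)v_0$. The {\it band} of $(G,G^*,f)$ consists of the $M$-linear maps
\[
Av_i:=\theta_iv_i,\qquad A^*v_i:=\tau^i(\lambda)v_i+v_{i+1}\qquad(0\le i<n),
\]
viewed as transformations of a $\K$-vector space of dimension $n\deg f$.
\end{definition}

\begin{lemma}\label{lem:sb}
Every string and every band is an indecomposable weakly bidiagonal pair. Moreover, the following hold.
\begin{enumerate}
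\item[\rm(i)] For a string, $\Gamma$ has vertices $\theta_i$ and arrows $\theta_i\to\theta_{i+1}$ $(i<m)$, and similarly for $\Gamma^*$. We have $Cv_i=(\theta_{i+1}-\theta_i)v_{i+1}$ for $i<m$, and $Cv_m=0$.
\item[\rm(ii)] For an aperiodic string, each $V^*(\theta^*_i)$ has dimension one, and $C$ maps it onto $V^*(\theta^*_{i+1})$ when $i<m$.
\item[\rm(iii)] For a band, $\Gamma=G$, $\Gamma^*=G^*$, and $C$ is invertible. The band is irreducible if and only if $f$ is irreducible.
\end{enumerate}
\end{lemma}

Lemma \ref{lem:sb} is proved in Section \ref{sec:sb}.

\section{The main theorems}

This section collects our results. The first is the classification theorem. It applies in particular to every finite-dimensional weakly bidiagonal pair.

\begin{theorem}\label{thm:class}
Let $A,A^*$ denote a weakly bidiagonal pair over an arbitrary field. Assume at least one of the following.
\begin{enumerate}
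\item[\rm(a)] Every eigenspace of $A$ has finite dimension.
\item[\rm(b)] $\Gamma$ is finite, and no cycle of $\Gamma$ is resonant with a cycle of $\Gamma^*$.
\end{enumerate}
Then $A,A^*$ is isomorphic to a direct sum of strings and bands. The number of times that each string and each band occurs is uniquely determined by $A,A^*$.

Conversely, the strings and bands are indecomposable and mutually nonisomorphic. A direct sum of them is weakly bidiagonal if and only if the union of their graphs $\Gamma$ and the union of their graphs $\Gamma^*$ are both unbranched.
\end{theorem}

Here is what Theorem \ref{thm:class} says when (B3) is deleted from Definition \ref{def:bd}.

\begin{corollary}\label{cor:noB3}
Let $\{\theta_i\}_{i=0}^d$ and $\{\theta^*_j\}_{j=0}^\delta$ each denote a sequence of distinct scalars. Let $\mathcal T$ denote the set of triples $(i,j,k)$ of nonnegative integers such that $i+k\le d$, $j+k\le\delta$, and $\{(\theta_{i+s},\theta^*_{j+s})\}_{s=0}^k$ is admissible. Then there is a bijection between the following two sets.
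\begin{enumerate}
\item[\rm(i)] The isomorphism classes of finite-dimensional pairs satisfying {\rm(B1)}, {\rm(B2)} with $V_i=V(\theta_i)$ and $V^*_j=V^*(\theta^*_j)$.
\item[\rm(ii)] The functions $\mu:\mathcal T\to\Z_{\ge0}$ such that, as $(i,j,k)$ runs over the support of $\mu$, the intervals $[i,i+k]$ cover $\{0,\ldots,d\}$ and the intervals $[j,j+k]$ cover $\{0,\ldots,\delta\}$.
\end{enumerate}
The pair attached to $\mu$ is the direct sum over $\mathcal T$ of $\mu(i,j,k)$ copies of the corresponding aperiodic string. In the other direction,
\[
\mu(i,j,k)=\dim\frac{V_{i+k}\cap V^*_{j+k}\cap C^kV}{V_{i+k}\cap V^*_{j+k}\cap C^{k+1}V}.
\]
\end{corollary}

Restoring (B3), we obtain \cite[Theorem 5.1]{FN13} over every field.

\begin{corollary}\label{cor:B3}
In Corollary \ref{cor:noB3}, the pair satisfies {\rm(B3)} if and only if $d=\delta$ and $\mu$ is supported on triples of the form $(i,i,d-2i)$. Consequently, over any field, there is a bidiagonal pair with ordered eigenvalues $\{\theta_i\}_{i=0}^d$, $\{\theta^*_i\}_{i=0}^d$ and $\dim V_i=\rho_i$ if and only if $\{(\theta_i,\theta^*_i)\}_{i=0}^d$ is admissible and aperiodic, and the $\rho_i$ are positive integers with
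\[
\rho_i=\rho_{d-i}\quad(0\le i\le d),\qquad \rho_i\le\rho_{i+1}\quad(0\le i<d/2).
\]
This pair is unique up to isomorphism.
\end{corollary}

\begin{note}\rm
Corollary \ref{cor:B3} includes the case in which $b\neq1$ is a root of unity of order greater than $d$. That case is part of the statement of \cite[Theorem 5.1]{FN13}, but the $\uq$-modules used in its existence proof are set up there only for $q$ not a root of unity.
\end{note}

\begin{corollary}\label{cor:irred}
A finite-dimensional weakly bidiagonal pair is irreducible if and only if it has dimension one or is isomorphic to a band with $f$ irreducible. In particular {\rm(B1)}, {\rm(B2)}, and irreducibility force $\dim V=1$. Up to isomorphism, the circular bidiagonal pairs of dimension at least two are the bands with $\deg f=1$.
\end{corollary}

The next result, which we call the structure theorem, is the main step toward Theorem \ref{thm:class}. It has no finiteness hypothesis. By a {\it walk} in $(G,G^*)$ we mean a sequence of elements $x_s=(\beta_s,\beta^*_s)$ such that the $\beta_s$ follow arrows of $G$ and the $\beta^*_s$ follow arrows of $G^*$.

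\begin{theorem}\label{thm:structure}
Every weakly bidiagonal pair is a direct sum of pairs of type $(G,G^*)$, where $G$ and $G^*$ run over the connected components of $\Gamma$ and $\Gamma^*$. Now let $G,G^*$ denote any connected unbranched graphs, and let $A,A^*$ denote linear transformations of a vector space $V$.
\begin{enumerate}
\item[\rm(i)] Suppose $G,G^*$ are not resonant. Then $A,A^*$ is a pair of type $(G,G^*)$ if and only if there are a decomposition $V=\bigoplus_xU_x$, indexed by the pairs $x=(\theta,\theta^*)$ of vertices of $G,G^*$, and a locally nilpotent $R:V\to V$ such that:
\begin{enumerate}
\item[\rm(S1)] $A=\theta I$ and $A^*=\theta^*I+R$ on $U_{(\theta,\theta^*)}$;
\item[\rm(S2)] $RU_x\subseteq U_y$ if $x,y$ is a walk, and $RU_x=0$ if there is no such $y$;
\item[\rm(S3)] $R^kU_{x_0}=0$ for every walk $x_0,\ldots,x_k$ that is not admissible.
\end{enumerate}
\item[\rm(ii)] Suppose $G,G^*$ are resonant of length $n$. Then $A,A^*$ is a pair of type $(G,G^*)$ if and only if there are a decomposition $V=\bigoplus_{i\in\Z/n\Z}U_i$ and commuting transformations $R,Z$ of $V$ such that
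\[
RU_i\subseteq U_{i+1},\qquad ZU_i\subseteq U_i,\qquad R^n=-p(Z),
\]
and such that $A=\theta_iI$ and $A^*=\tau^i(Z)+R$ on $U_i$.
\end{enumerate}
The summands $U_x$ and $U_i$ are allowed to be zero.
\end{theorem}

By \cite[Theorem 5.3]{FN13}, a bidiagonal pair satisfies the fundamental bidiagonal relation
\begin{equation}\label{eq:fund}
AA^*-bA^*A-\alpha A-\alpha^*A^*-\gamma I=0
\end{equation}
for some scalars with $b\ne0$. We now describe the diagonalizable solutions of this relation.

\begin{theorem}\label{thm:relation}
Fix $b,\alpha,\alpha^*,\gamma\in\K$ with $b\ne0$, and put
\[
\sigma:=b\lambda+\alpha^*,\qquad \tau:=b^{-1}(\lambda-\alpha),
\]
\[
F(x,y):=(1-b)xy-\alpha x-\alpha^*y-\gamma .
\]
Every pair satisfying {\rm(\ref{eq:fund})} is weakly bidiagonal. A pair for which $A$ has finite-dimensional eigenspaces satisfies {\rm(\ref{eq:fund})} if and only if it is isomorphic to a direct sum of pairs of the following kinds.
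\begin{enumerate}
\item[\rm(i)] Aperiodic strings with $\theta_{i+1}=\sigma(\theta_i)$ and $\theta^*_{i+1}=\tau(\theta^*_i)$ for $i<m$, and $F(\theta_i,\theta^*_i)=0$ for all $i$.
\item[\rm(ii)] Bands whose cycles $G,G^*$ have successor maps $\sigma,\tau$, with $f=\lambda-z$ and $F(\theta_0,z)=0$.
\end{enumerate}
\end{theorem}

Thus every finite-dimensional diagonalizable solution of (\ref{eq:fund}) is a direct sum of bidiagonal pairs with one-dimensional eigenspaces and circular bidiagonal pairs.

Our last result concerns branched graphs. We call it the sharpness theorem.

\begin{theorem}\label{thm:sharp}
The following hold.
\begin{enumerate}
\item[\rm(i)] Let $G,G^*$ denote finite graphs that are isomorphic as directed graphs. There are only finitely many isomorphism classes of finite-dimensional indecomposable pairs of type $(G,G^*)$ if and only if $G$ is unbranched and no cycle of $G$ is resonant with a cycle of $G^*$.
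\item[\rm(ii)] Let $G,G^*$ denote the four-vertex graphs
\[
\theta_0\to\theta_1\to\theta_2\leftarrow\theta_3,\qquad
\theta^*_0\to\theta^*_1\to\theta^*_2\leftarrow\theta^*_3,
\]
where $\{(\theta_i,\theta^*_i)\}_{i=0}^2$ is admissible. Then the classification of pairs of type $(G,G^*)$ is wild. Precisely, there is a fully faithful $\K$-linear functor from the finite-dimensional modules for the free algebra $\K\langle T_1,T_2\rangle$ to the pairs of type $(G,G^*)$, and it multiplies dimensions by $13$.
\end{enumerate}
\end{theorem}

Graphs as in (ii) exist whenever $|\K|\ge4$: take $(\theta^*_0,\theta^*_1,\theta^*_2,\theta^*_3)=(\theta_2,\theta_1,\theta_0,\theta_3)$.

\section{Preliminaries}

In this section we split $A^*$ into a diagonal part and a raising part. We then show that the raising part can survive a full turn around a cycle only in the resonant case.

\begin{assumption}\label{ass}\rm
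Let $G,G^*$ denote connected unbranched graphs, and let $A,A^*$ denote a pair of type $(G,G^*)$ on $V$. List the vertices of $G$ in order as $\{\theta_i\}_{i\in\Lambda}$. Write $V_i:=V(\theta_i)$ and $E_i:=E_{\theta_i}$. If $G$ is a path, put $V_i=0$ and $E_i=0$ for $i\in\Z\setminus\Lambda$. Define
\[
D:=\sum_iE_iA^*E_i,\qquad R:=A^*-D .
\]
Thus $DV_i\subseteq V_i$ and $RV_i\subseteq V_{i+1}$.
\end{assumption}

\begin{lemma}\label{lem:basic}
Under Assumption \ref{ass}, the following hold for $k\ge0$.
\begin{enumerate}
\item[\rm(i)] On each $V_i$, the map $C^k$ is a nonzero scalar multiple of $R^k$. In particular $E_{i+1}C=CE_i$ and $C^kV=R^kV$.
\item[\rm(ii)] If $\eta\to\eta'$ in $G^*$, then $CV^*(\eta)\subseteq V^*(\eta')$. If $\eta$ has no successor in $G^*$, then $CV^*(\eta)=0$.
\item[\rm(iii)] A product of factors $D$ and $R$ in which $R$ occurs at least $k$ times maps $V$ into $C^kV$.
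\item[\rm(iv)] Let $h\in\K[\lambda]$ have degree $k$ and leading coefficient $c$. If $G$ is a path, or a cycle of length greater than $k$, then $E_{i+k}h(A^*)E_i=cR^kE_i$.
\end{enumerate}
\end{lemma}

\begin{pf}
Parts (i) and (ii) follow from (\ref{eq:C}).

(iii) By (i) and (ii), $C^k$ sends each eigenspace of $A$ into an eigenspace of $A$, and likewise for $A^*$. So $C^kV$ is spanned by eigenvectors of $A$, and also by eigenvectors of $A^*$. Hence it is invariant, and therefore stable under $D$. By (i), $R$ maps it onto $C^{k+1}V$. The claim follows.

(iv) Expand $h(D+R)$. A product with $s$ factors $R$ sends $V_i$ into $V_{i+s}$, and $0\le s\le k$. By the hypothesis on $G$, only the term $cR^k$ contributes to the component in $V_{i+k}$.
\end{pf}

\begin{lemma}\label{lem:dich}
Under Assumption \ref{ass}, suppose $G$ is a cycle of length $n$ and $C^n\ne0$. Then $G,G^*$ are resonant.
\end{lemma}

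\begin{pf}
A monic polynomial of degree $n$ annihilates $A$. If $G^*$ were a path or a cycle of length greater than $n$, then Lemma \ref{lem:basic}(i),(iv), applied to the pair $A^*,A$, would give $C^n=0$. So $G^*$ is a cycle of some length $n^*\le n$, and a monic polynomial of degree $n^*$ annihilates $A^*$. If $n^*<n$, the same lemma applied to $A,A^*$ gives $C^{n^*}=0$. Hence $n^*=n$.

By interpolation, choose polynomials $\sigma,\tau$ of degree at most $n-1$ that send each vertex of $G$, respectively $G^*$, to its successor. They are not constant, and Lemma \ref{lem:basic}(i),(ii) give
\begin{equation}\label{eq:normal}
AC=C\sigma(A),\qquad A^*C=C\tau(A^*).
\end{equation}
Let $\tau$ have degree $k$ and leading coefficient $c$, and suppose $k\ge2$. Then $k\not\equiv0,1\pmod n$, so for all $i$,
\[
0=E_{i+k+1}A^*E_{i+1}C=E_{i+k+1}A^*CE_i=CE_{i+k}\tau(A^*)E_i=c\,CR^kE_i .
\]
Thus $C^{k+1}=0$, which is impossible because $k+1\le n$. So $\deg\tau=1$, and by symmetry $\deg\sigma=1$. Let $b$ denote the leading coefficient of $\sigma$. By (\ref{eq:normal}),
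\[
C^2=(AA^*-A^*A)C=C\bigl(\sigma(A)\tau(A^*)-\tau(A^*)\sigma(A)\bigr)=bc\,C^2 .
\]
Since $n\ge2$ we have $C^2\ne0$, and so $bc=1$.
\end{pf}

\section{The proof that strings and bands are weakly bidiagonal}\label{sec:sb}

In this section we prove Lemma \ref{lem:sb}. One computation covers both strings and bands.

\begin{lemma}\label{lem:model}
Let $\sigma,\tau$ have degree one and leading coefficients $b,b^{-1}$. Let $\Lambda$ be an interval of $\Z$, or let $\Lambda=\Z/n\Z$ with $\tau^n$ the identity. Let $\{\theta_i\}_{i\in\Lambda}$ satisfy $\theta_{i+1}=\sigma(\theta_i)$ for $i,i+1\in\Lambda$. Let $V=\bigoplus_{i\in\Lambda}U_i$, with $U_i=0$ for $i\notin\Lambda$. Let $R,Z$ be commuting transformations with $RU_i\subseteq U_{i+1}$ and $ZU_i\subseteq U_i$. Define $A:=\theta_iI$ and $A^*:=\tau^i(Z)+R$ on $U_i$. Then the following hold.
\begin{enumerate}
\item[\rm(i)] $C=(\sigma(\theta_i)-\theta_i)R$ on $U_i$, and $A^*C=C\tau(A^*)$.
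\item[\rm(ii)] If $\Lambda=\Z/n\Z$ and $\sigma,\tau,p$ belong to resonant cycles of length $n$, then $p(A^*)=p(Z)+R^n$. Also $p(\tau(\lambda))=p(\lambda)$ and $\tau^i(\varphi_0)=\varphi_i$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) The first formula is immediate. Put $c_i:=\sigma(\theta_i)-\theta_i$, so that $c_{i+1}=bc_i$ for $i,i+1\in\Lambda$. For $u\in U_i$ we have $\tau(A^*)u=\tau^{i+1}(Z)u+b^{-1}Ru$. Therefore
\[
C\tau(A^*)u=c_i\,\tau^{i+1}(Z)Ru+c_iR^2u=A^*Cu .
\]
(ii) The polynomial $p(\tau(\lambda))$ has the same roots as $p$, and its leading coefficient is $b^{-n}=1$. So it equals $p$. The uniqueness in (\ref{eq:phi}) now gives $\tau^i(\varphi_0)=\varphi_i$. Let $t$ denote a second indeterminate. The $n$ elements $\tau^i(t)$ of the domain $\K[t]$ are distinct, as we see by setting $t=\theta^*_0$. Each is a root of $p(\lambda)-p(t)$. Hence
\[
p(\lambda)-p(t)=\prod_{i\in\Z/n\Z}\bigl(\lambda-\tau^i(t)\bigr).
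\]
Since $Z$ commutes with $A^*$, we may substitute $\lambda=A^*$ and $t=Z$. The factor $A^*-\tau^i(Z)$ acts on $U_i$ as $R$. Applying the factors to $U_j$ in the order $i=j,j+1,\ldots,j+n-1$, we find that the product acts as $R^n$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{lem:sb}]
Consider a string, indexed so that $0\in J$. For $i\in J$ let $L_i$ denote the span of $v_i,\ldots,v_m$, and put $L_i=0$ for $i>m$. Each $L_i$ is finite-dimensional and stable under $A,A^*$, and $A^*$ acts on $L_i/L_{i+1}$ as $\theta^*_i$.

In the aperiodic case $A^*$ is diagonalizable on each $L_i$, because its diagonal entries are distinct. Lemma \ref{lem:model} applies with $\Lambda=J$, $U_i=\K v_i$, and $Z=\theta^*_0I$. In the periodic case it applies with $U_i$ the span of the $v_j$ such that $j\equiv i\pmod n$, and with $Z=\varphi_0(R^n)$. Here $p(Z)=-R^n$ by (\ref{eq:phi}), so $p(A^*)=0$. In both cases $A^*$ is diagonalizable and $CV^*(\eta)\subseteq V^*(\tau(\eta))$ for all $\eta$.

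The statements about $\Gamma$ and $Cv_i$ are clear. The vectors $w_i:=E^*_{\theta^*_i}v_i$ lie in $v_i+L_{i+1}$, so they form an eigenbasis for $A^*$. For $i<m$ the vector $Cw_i$ lies in $(\theta_{i+1}-\theta_i)v_{i+1}+L_{i+2}$, and hence is a nonzero element of $V^*(\theta^*_{i+1})$. Also $Cw_m=0$. By (\ref{eq:C}) this proves (i) and (ii), and by Lemma \ref{lem:adm} both graphs are unbranched. Since $C$ is locally nilpotent with kernel $\K v_m$, every nonzero invariant subspace contains $v_m$. So the string is indecomposable.

Now consider a band. Lemma \ref{lem:model} applies with $U_i=Mv_i$, with $R$ the $M$-linear map $v_i\mapsto v_{i+1}$, and with $Z$ equal to multiplication by $\lambda$. We have $R^n=-p(Z)$, so $p(A^*)=0$ and $A^*$ is diagonalizable. Since $f$ is coprime to $p$, the maps $R$ and $C$ are invertible. From this and Lemma \ref{lem:model}(i) we get $\Gamma=G$ and $\Gamma^*=G^*$.

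The map $E_{\theta_0}A^*$ acts on $U_0$ as $Z$. So each invariant subspace $W$ meets $U_0\cong M$ in a $\K[\lambda]$-submodule. As $C$ is invertible and permutes the $U_i$ cyclically, $\dim W=n\dim(W\cap U_0)$. The $\K[\lambda]$-module $M$ is indecomposable, and it is simple if $f$ is irreducible. Hence the band is indecomposable, and it is irreducible if $f$ is. If instead $f$ has a proper irreducible factor $\pi$, then $\pi(Z)V$ is a proper nonzero invariant subspace.
\end{pf}

\section{The proof of the structure theorem}\label{sec:structure}

In this section we prove Theorem \ref{thm:structure}.

\begin{pf}[Proof of Theorem \ref{thm:structure}]
For a component $G$ of $\Gamma$, the subspace $\sum_{\theta\in G}V(\theta)$ is invariant, and $V$ is the direct sum of these subspaces. Decompose each of them in the same way using $A^*$ and the components of $\Gamma^*$. This proves the first assertion.

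(i) A periodic admissible walk would run around resonant cycles in $G,G^*$. Since $G,G^*$ are connected and unbranched, they would equal these cycles. So in the present case every admissible walk is aperiodic.

$(\Longleftarrow)$: Let $0\ne u\in U_{x_0}$, and let $\ell$ be maximal with $R^\ell u\ne0$. By (S2) there is a walk $x_0,\ldots,x_\ell$ with $R^su\in U_{x_s}$. By (S3) it is admissible. By (S1), $u,Ru,\ldots,R^\ell u$ span a copy of its string, which has type $(G,G^*)$ by Lemma \ref{lem:sb}. Now apply Note \ref{note:sum}.

$(\Longrightarrow)$: Adopt Assumption \ref{ass}. By Lemma \ref{lem:dich}, either $G$ is a path, or $G$ is a cycle of length $n$ and $C^n=0$. We proceed in four steps.

{\it Step 1: $R$ is locally nilpotent.} For a cycle we have $R^n=0$. For a path, let $v\in V_i$. As $A^*$ is diagonalizable, $h(A^*)v=0$ for some nonzero polynomial $h$. Lemma \ref{lem:basic}(iv) gives $R^{\deg h}v=0$.

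{\it Step 2: the decomposition.} We claim that for $h\in\K[\lambda]$ and $v\in V_i$,
\begin{equation}\label{eq:comp}
E_ih(A^*)v=h(D)v,\qquad CE_{i-1}h(A^*)v=0 .
\end{equation}
Expand $h(D+R)$, and consider a product with $s\ge1$ factors $R$. It sends $v$ into $V_{i+s}$. For a path it contributes nothing to $V_i$ or $V_{i-1}$. For a cycle it can contribute to $V_i$ only if $s\ge n$, and then it vanishes by Lemma \ref{lem:basic}(iii). It can contribute to $V_{i-1}$ only if $s\ge n-1$, and then its image lies in $C^{n-1}V$, which $C$ annihilates. This proves (\ref{eq:comp}).

Each $v\in V_i$ satisfies $h(A^*)v=0$ for some product $h$ of distinct factors $\lambda-\eta$, with $\eta$ a vertex of $G^*$. By (\ref{eq:comp}), $h(D)v=0$. Therefore $V$ is the direct sum of the spaces
\[
U_{(\theta_i,\eta)}:=\{v\in V_i\mid Dv=\eta v\},
\]
and (S1) holds.

{\it Step 3: condition {\rm(S2)}.} Let $v\in U_{(\theta_i,\eta)}$ and put $w:=E^*_\eta v$. The vector $v$ has components in only finitely many eigenspaces of $A^*$. So by interpolation, $w=h(A^*)v$ for a polynomial $h$ with $h(\eta)=1$. By (\ref{eq:comp}),
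\[
E_iw=v,\qquad CE_{i-1}w=0 .
\]
If $\theta_i$ has no successor, then $Cv=0$. If $\eta$ has no successor, then $Cw=0$, and so $Cv=E_{i+1}Cw=0$. Otherwise let $\eta\to\eta'$. Lemma \ref{lem:basic}(ii) gives
\[
0=E_{i+1}(A^*-\eta'I)Cw=(D-\eta'I)CE_iw+RCE_{i-1}w=(D-\eta'I)Cv .
\]
Thus $Cv\in U_{(\theta_{i+1},\eta')}$. Since $Rv$ is a scalar multiple of $Cv$, we obtain (S2).

{\it Step 4: condition {\rm(S3)}.} Let $0\ne u\in U_{x_0}$, and let $\ell$ be maximal with $R^\ell u\ne0$. Put $v_s:=R^su$. By (S2) there is a walk $x_s=(\beta_s,\beta^*_s)$ $(0\le s\le\ell)$ with $v_s\in U_{x_s}$. A walk is determined by its first term and its length, so it suffices to show that this walk is admissible. We may assume $\ell\ge2$.

The vectors $v_0,\ldots,v_\ell$ form a basis for an invariant subspace $W$, and
\[
A^*v_s=\beta^*_sv_s+v_{s+1},\qquad Cv_s=(\beta_{s+1}-\beta_s)v_{s+1}\quad(s<\ell),
\]
while $A^*v_\ell=\beta^*_\ell v_\ell$ and $Cv_\ell=0$. The restriction of $A^*$ to $W$ is diagonalizable and has the cyclic vector $v_0$. Hence $\beta^*_0,\ldots,\beta^*_\ell$ are distinct. Choose a polynomial $g$ of degree $e\le\ell-1$ with $g(\beta^*_s)=\beta^*_{s+1}$ for $0\le s<\ell$. Then $e\ge1$. Moreover
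\begin{equation}\label{eq:g}
A^*C=Cg(A^*)\qquad\text{on }W .
\end{equation}
Indeed, (\ref{eq:g}) holds on the eigenvectors for $\beta^*_0,\ldots,\beta^*_{\ell-1}$ by Lemma \ref{lem:basic}(ii), and both sides vanish on $v_\ell$.

Apply (\ref{eq:g}) to $v_0$. The left side lies in the span of $v_1,v_2$. On the right, $v_{e+1}$ has a nonzero coefficient, and $e+1\le\ell$. So $e=1$. Let $a$ denote the leading coefficient of $g$. For $0\le s\le\ell-2$, apply (\ref{eq:g}) to $v_s$ and compare the coefficients of $v_{s+2}$. This gives the first of the equations
\[
\beta_{s+1}-\beta_s=a(\beta_{s+2}-\beta_{s+1}),\qquad
\beta^*_{s+2}-\beta^*_{s+1}=a(\beta^*_{s+1}-\beta^*_s),
\]
and the second follows from the definition of $g$. Hence the walk is admissible with $b=a^{-1}$.

(ii) $(\Longleftarrow)$: By Lemma \ref{lem:model}(ii), $p(A^*)=0$. So $A^*$ is diagonalizable and its eigenvalues are vertices of $G^*$. By Lemma \ref{lem:model}(i) and (\ref{eq:C}), the pair has type $(G,G^*)$.

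$(\Longrightarrow)$: Adopt Assumption \ref{ass} and put $U_i:=V_i$. Lemma \ref{lem:basic}(ii) gives $A^*C=C\tau(A^*)$, that is,
\[
(D+R)C=C\bigl(\tau(D)+b^{-1}R\bigr).
\]
Comparing the components from $U_i$ to $U_{i+1}$ gives $DC=C\tau(D)$. Hence $DR=R\tau(D)$. Define $Z:=\tau^{-i}(D)$ on $U_i$; this makes sense because $\tau^n$ is the identity. On $U_i$ we have $A^*=\tau^i(Z)+R$ and
\[
ZR=\tau^{-i-1}(D)R=R\,\tau^{-i}(D)=RZ .
\]
Finally $p(A^*)=0$, so $R^n=-p(Z)$ by Lemma \ref{lem:model}(ii).
\end{pf}

\section{The proof of the classification theorem}

In this section we prove Theorem \ref{thm:class} and its three corollaries. We need the following form of the Jordan decomposition. By a {\it chain} for $R$ we mean a family $\{v_i\}_{i\in J}$, where $J$ is an interval of $\Z$ with a largest element $m$, such that $Rv_i=v_{i+1}$ for $i<m$ and $Rv_m=0$.

\begin{lemma}\label{lem:jordan}
Let $V=\bigoplus_xU_x$ be graded by the vertices of an abstract unbranched graph. Let $R$ be locally nilpotent, with $RU_x\subseteq U_y$ if $x\to y$, and $RU_x=0$ if $x$ has no successor. Assume that for each $x$ the sequence $\{U_x\cap R^kV\}_{k\ge0}$ is eventually constant. Then $V$ has a basis of homogeneous vectors that is a disjoint union of chains.
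\end{lemma}

\begin{pf}
Since the graph is unbranched, the kernel and image of each $R^k$ are graded. Put $V_\infty:=\bigcap_kR^kV$. If $x\to y$, then $U_y\cap R^{k+1}V=R(U_x\cap R^kV)$. If $y$ has no predecessor, then $U_y\cap RV=0$. Taking $k$ large, we get $RV_\infty=V_\infty$.

Put $N_k:=\ker R\cap R^kV$. For each $x$ there are only finitely many distinct subspaces $N_k\cap U_x$. So $\ker R$ has a homogeneous basis $B$ such that $B\cap N_k$ is a basis for $N_k$ for every $k$. We attach to each $u\in B$ a chain ending in $u$. If $u\in N_k\setminus N_{k+1}$, write $u=R^ku'$ with $u'$ homogeneous and take $u',Ru',\ldots,u$. If $u\in V_\infty$, take successive homogeneous preimages of $u$ in $V_\infty$.

The map $R^k$ induces an isomorphism $\ker R^{k+1}/\ker R^k\to N_k$. It sends the vectors that lie $k$ steps before the end of their chains bijectively onto $B\cap N_k$. Hence the chains together form a basis for $\bigcup_k\ker R^k=V$.
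\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:class}]
We first prove that the decomposition exists. By Theorem \ref{thm:structure} we may assume that the pair has type $(G,G^*)$, where $G,G^*$ are components of the original graphs.

{\it Case 1: $G,G^*$ are not resonant.} Take $U_x,R$ from Theorem \ref{thm:structure}(i). The indices $x$, with the two-term walks as arrows, form an unbranched graph. Under (a), each $U_x$ is finite-dimensional. Under (b), $G$ is a finite path or a cycle, and $R$ is nilpotent; for a cycle this is Lemma \ref{lem:dich}. So Lemma \ref{lem:jordan} applies. Each chain follows a walk whose finite segments are admissible by (S3), and aperiodic because $G,G^*$ are not resonant. The whole walk is therefore admissible and aperiodic. By (S1) the chain spans a copy of its string.

{\it Case 2: $G,G^*$ are resonant.} Then (a) holds, and so $V$ is finite-dimensional. Take $U_i,R,Z$ from Theorem \ref{thm:structure}(ii). Since $Z$ commutes with $A,A^*,R$, we may pass to a primary component of $Z$. So assume that $\pi(Z)$ is nilpotent, where $\pi$ is monic and irreducible.

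Suppose $\pi$ does not divide $p$. Then $R^n=-p(Z)$ is invertible, so $R^i:U_0\to U_i$ is an isomorphism of $\K[\lambda]$-modules, where $\lambda$ acts as $Z$. Write $U_0$ as a direct sum of cyclic modules $\K[Z]u\cong\K[\lambda]/(f)$, with each $f$ a power of $\pi$. For each generator $u$, the vectors $v_i:=R^iu$ satisfy the equations of Definition \ref{def:band}. Hence $V$ is a direct sum of bands.

Suppose $\pi$ divides $p$. Number the vertices of $G^*$ so that $\pi=\lambda-\theta^*_0$. Then $Z-\theta^*_0I$ is nilpotent, and so is $R^n=-p(Z)$. By construction, $\varphi_0(-p(\theta^*_0+t))=\theta^*_0+t$. Substituting $t=Z-\theta^*_0I$ gives $Z=\varphi_0(R^n)$. By Lemma \ref{lem:model}(ii), $A^*=\varphi_i(R^n)+R$ on $U_i$. Apply Lemma \ref{lem:jordan}, and index each chain so that $v_i\in U_i$, the second subscript being read modulo $n$. A chain with more than $n$ terms spans a periodic string. On any other chain $R^n=0$, and it spans an aperiodic string.

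We now prove uniqueness. Fix any decomposition of the original pair into strings and bands. The graphs of each summand are subgraphs of $\Gamma,\Gamma^*$, which are unbranched. So the sequence of a string summand is determined by its last term and its number of terms. Define
\[
N_k(\theta,\theta^*):=V(\theta)\cap V^*(\theta^*)\cap C^kV .
\]
This construction commutes with direct sums. Common eigenvectors of $A,A^*$ lie in $\ker C$. So by Lemma \ref{lem:sb} a band contributes nothing to $N_k(\theta,\theta^*)$. A string contributes $\K v_m$ if its last term is $(\theta,\theta^*)$ and it has more than $k$ terms, and it contributes nothing otherwise. Hence the number of string summands with last term $(\theta,\theta^*)$ and exactly $k+1$ terms is
\begin{equation}\label{eq:mult}
\dim\bigl(N_k(\theta,\theta^*)/N_{k+1}(\theta,\theta^*)\bigr),
\end{equation}
and the number with infinitely many terms is $\dim\bigcap_kN_k(\theta,\theta^*)$.

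Next let $G,G^*$ be resonant cycles in $\Gamma,\Gamma^*$, and let $\theta_0$ be the starting vertex of $G$. Consider
\[
P:=V(\theta_0)\cap\sum_{\eta\in G^*}V^*(\eta)\cap\bigcap_kC^kV .
\]
A finite string contributes nothing to $P$, since $C$ is nilpotent on it. An infinite string contributes nothing, since its graph is an infinite path, which cannot meet the component $G$. A band contributes $Mv_0$ if its cycles are $G,G^*$, and nothing otherwise. So the polynomials $f$ of the band summands with cycles $G,G^*$, counted with multiplicity, are the elementary divisors of $E_{\theta_0}A^*$ on $P$. This proves uniqueness.

Uniqueness implies that distinct strings and bands are not isomorphic. The remaining assertions follow from Lemma \ref{lem:sb} and Note \ref{note:sum}.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:noB3}]
Let $G,G^*$ denote the paths $\theta_0\to\cdots\to\theta_d$ and $\theta^*_0\to\cdots\to\theta^*_\delta$. The pairs in question are those of type $(G,G^*)$ for which every vertex is an eigenvalue. By Lemma \ref{lem:sb} no band has this type, and the strings of this type are those indexed by $\mathcal T$. The covering conditions say that every vertex is an eigenvalue. Now apply Theorem \ref{thm:class} and (\ref{eq:mult}).
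\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:B3}]
A map in (B3) is bijective if and only if it is bijective on each string summand. On the summand $(i,j,k)$, the map $C^{d-2r}:V_r\to V_{d-r}$ is bijective exactly when $[i,i+k]$ contains both or neither of $r,d-r$. This holds for all $r\le d/2$ if and only if $2i+k=d$. By Lemma \ref{lem:sb}(ii), the other half of (B3) amounts to $2j+k=\delta$.

Suppose these equations hold on the support of $\mu$. Some triple in the support has $i=0$, and for it $d=k\le\delta$. By symmetry $d=\delta$, so every triple in the support has the form $(i,i,d-2i)$. The converse is clear.

For such $\mu$ the covering conditions say that $(0,0,d)\in\mathcal T$ and $\mu(0,0,d)>0$. Then $\mathcal T$ contains all the triples $(i,i,d-2i)$ with $0\le i\le d/2$, and
\[
\rho_r=\sum_{i=0}^{\min(r,d-r)}\mu(i,i,d-2i).
\]
Thus $\mu(i,i,d-2i)=\rho_i-\rho_{i-1}$, where $\rho_{-1}:=0$. The result follows.
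\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:irred}]
By Theorem \ref{thm:class}, an irreducible pair is a string or a band. A string has the invariant subspace $\K v_m$, and bands are handled by Lemma \ref{lem:sb}(iii). A band does not satisfy (B2), since its graphs are cycles.

A band with $\deg f=1$ has dimension $n$, and each of $A,A^*$ has $n$ eigenvalues on it. So it is circular bidiagonal. Conversely, $C$ is invertible on a circular bidiagonal pair of dimension $n\ge2$. The pair is therefore a direct sum of bands whose cycles have length $n$. Comparing dimensions, it is a single band with $\deg f=1$.
\end{pf}

\section{The solutions of the fundamental bidiagonal relation}

In this section we prove Theorem \ref{thm:relation}.

\begin{pf}[Proof of Theorem \ref{thm:relation}]
Let $A,A^*$ denote a pair, and let $\Phi$ denote the left side of (\ref{eq:fund}). For $\theta\ne\theta'$ we have
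\begin{align*}
E_{\theta'}\Phi E_\theta&=(\theta'-\sigma(\theta))\,E_{\theta'}A^*E_\theta,\\
E^*_{\theta'}\Phi E^*_\theta&=b\,(\tau(\theta)-\theta')\,E^*_{\theta'}AE^*_\theta .
\end{align*}
Let $D_\theta$ denote the restriction of $E_\theta A^*$ to $V(\theta)$. Then $E_\theta\Phi$ acts on $V(\theta)$ as $F(\theta,D_\theta)$. So $\Phi=0$ if and only if every arrow of $\Gamma$ has the form $\theta\to\sigma(\theta)$, every arrow of $\Gamma^*$ has the form $\theta\to\tau(\theta)$, and
\begin{equation}\label{eq:F}
F(\theta,D_\theta)=0\qquad\text{for every eigenvalue $\theta$ of $A$}.
\end{equation}
Since $\sigma,\tau$ are bijections, every solution is weakly bidiagonal. By Theorem \ref{thm:class} it remains to test the strings and bands. For aperiodic strings the conditions above are those listed in (i).

The coefficient of $y$ in $F(\theta,y)$ is $\theta-\sigma(\theta)$. So in a solution, $D_\theta$ is a scalar whenever $\theta$ has an outgoing arrow. Consider a periodic string with smallest index $i$. The vector $D_{\theta_i}v_i=\varphi_i(R^n)v_i$ involves $v_{i+n}\ne0$ with a nonzero coefficient. Hence periodic strings are not solutions.

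Now consider a band whose successor maps are $\sigma,\tau$. These agree with the polynomials of Definition \ref{def:res}, since a polynomial of degree one is determined by two values. The map $D_{\theta_0}$ is multiplication by $\lambda$ on $M$. So (\ref{eq:F}) holds at $\theta_0$ if and only if $f=\lambda-z$ with $F(\theta_0,z)=0$. In that case $D_{\theta_i}$ is the scalar $\tau^i(z)$. Direct expansion gives $F(\sigma(x),\tau(y))=F(x,y)$, so (\ref{eq:F}) holds at every $\theta_i$.
\end{pf}

\section{The proof of the sharpness theorem}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. It is convenient to start with its second part.

\begin{pf}[Proof of Theorem \ref{thm:sharp}]
(ii) Let $X$ denote a finite-dimensional vector space, $T$ a linear transformation of $X$, and $X_0$ any subspace of $X$. Let $V$ denote the external direct sum of the six spaces
\[
U_{00}:=X_0,\qquad U_{11}=U_{13}=U_{31}=U_{33}:=X,\qquad U_{22}:=X\oplus X .
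\]
Define $R$ as follows. It vanishes on $U_{22}$, and on $U_{00}$ it is the inclusion into $U_{11}$. It maps $U_{11},U_{13},U_{31},U_{33}$ into $U_{22}$, sending $x$ to
\[
(x,0),\qquad(0,x),\qquad(x,x),\qquad(x,Tx)
\]
respectively. Put $A:=\theta_iI$ and $A^*:=\theta^*_jI+R$ on $U_{ij}$. Each nonzero vector of $U_{ij}$ generates an aperiodic string of type $(G,G^*)$. By Note \ref{note:sum}, $A,A^*$ is a pair of that type.

The map $D=\sum_\theta E_\theta A^*E_\theta$ acts on $U_{ij}$ as $\theta^*_j$, and $R=A^*-D$. So the homomorphisms from the pair of $(X,T,X_0)$ to the pair of $(X',T',X_0')$ are exactly the linear maps that respect the six summands and commute with $R$. Since $R$ is injective on each summand other than $U_{22}$, they correspond to the maps $X\oplus X\to X'\oplus X'$ that respect the images of the other five summands. The images of $U_{11},U_{13},U_{31}$ force such a map to have the form $g\oplus g$. The remaining two conditions are
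\begin{equation}\label{eq:hom}
gT=T'g,\qquad gX_0\subseteq X_0' .
\end{equation}

Given a finite-dimensional $\K\langle T_1,T_2\rangle$-module $Y$, take
\[
X:=Y\oplus Y,\qquad X_0:=Y\oplus0,\qquad T(y,y'):=(T_1y',\,y+T_2y').
\]
Then $\dim V=13\dim Y$. Suppose $g$ satisfies (\ref{eq:hom}). Then $g(y,0)=(hy,0)$ for a linear map $h$. Since $T(y,0)=(0,y)$, we get $g=h\oplus h$. For a map of this form, (\ref{eq:hom}) says exactly that $h$ intertwines $T_1$ and $T_2$. So the construction is a fully faithful functor.

(i) Suppose $G$, and hence $G^*$, is unbranched. If there are no resonant cycles, then by Theorem \ref{thm:class} every indecomposable pair is the string of an aperiodic walk, and there are finitely many such walks. If there are resonant cycles, then they carry periodic strings of arbitrarily large dimension.

Suppose $G$ is not unbranched. Transposing a finite-dimensional pair reverses all arrows and preserves indecomposability. So we may assume that $G$ contains $\theta_1\to\theta_2\leftarrow\theta_3$ and $G^*$ contains $\theta^*_1\to\theta^*_2\leftarrow\theta^*_3$, with three distinct vertices in each. The construction in (ii) with $X_0=0$ uses only these vertices. Take $T$ to be a nilpotent Jordan block of size $r$. By (\ref{eq:hom}) the endomorphism algebra of the resulting pair is the local algebra $\K[\lambda]/(\lambda^r)$. Hence there is an indecomposable pair of dimension $6r$ for every $r\ge1$.
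\end{pf}

\section{Closing remarks}

When neither (a) nor (b) of Theorem \ref{thm:class} holds, Theorem \ref{thm:structure} still describes all weakly bidiagonal pairs, but we do not claim a list of isomorphism classes. Two examples show that the decomposition into strings and bands can then fail, and that both halves of (b) are needed.

First, replace $M$ by $\K[\lambda]$ in Definition \ref{def:band}. By Theorem \ref{thm:structure}(ii) the result is weakly bidiagonal, and $\Gamma$ is finite. Every invariant subspace is stable under $Z$, which is multiplication by $\lambda$. So there is no nonzero finite-dimensional invariant subspace, whereas every string and every band has one.

The second example is modeled on Pr\"ufer's abelian group with elements of infinite height. Let $\K=\mathbb Q$, and let $G=G^*$ be the path $\cdots\to-2\to-1\to0$. Take a basis consisting of $u\in U_{(0,0)}$ and vectors $u_{k,s}\in U_{(-s,-s)}$ for all $1\le s\le k$. Put $Ru=0$, $Ru_{k,1}=u$, and $Ru_{k,s}=u_{k,s-1}$ for $s>1$. Theorem \ref{thm:structure}(i) gives a weakly bidiagonal pair whose graphs have no cycles. Here $\bigcap_kC^kV=\K u$ and $Cu=0$. But in a direct sum of strings and bands, $C$ maps $\bigcap_kC^kV$ onto itself.

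We end with a problem. The bidiagonal triples of \cite{FN17} and the triads of \cite{FN21} are also defined with a bijectivity condition. If it is deleted, Corollary \ref{cor:noB3} describes any two of the three transformations. It would be interesting to determine the irreducible triples and triads in this larger class.

\end{document}
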